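\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\real}{\mathbb{R}}
\newcommand{\round}{\overset{\circ}{g}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{Constant scalar curvature on sphere bundles\\ from a quadratic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E=G\times_\phi\real^{k+1}$ be the vector bundle over a Riemannian homogeneous space $G/H$ defined by an orthogonal representation $\phi$. Otoba and Petean used Jacobi elliptic functions to construct connection metrics of constant scalar curvature on the unit sphere bundle of $E$ when $\phi$ has at most two summands, each trivial or irreducible. We give a short algebraic proof of their theorem. If the round metric of each fiber is divided by a quadratic form, constancy of the scalar curvature becomes a quadratic equation for that form. The proof recovers their metrics and applies to every orthogonal representation, which answers a question they asked.
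\end{abstract}

\noindent\textbf{Keywords}\quad Constant scalar curvature $\cdot$ Sphere bundle $\cdot$ Connection metric $\cdot$ Homogeneous vector bundle

\medskip
\noindent\textbf{Mathematics Subject Classification (2020)}\quad 53C20, 53C30

\section{Introduction and results}

The solution of the Yamabe problem (see \cite{LP}) provides a metric of constant scalar curvature in each conformal class on a closed manifold. It gives no formula for this metric, and does not say how many others the class contains. Both questions are more tractable on bundles with totally geodesic fibers. For products with a round sphere they were studied by O.~Kobayashi \cite{Kob}, Schoen \cite{Sch}, and Petean \cite{Pet}. This article concerns the construction of such metrics on sphere bundles that need not be trivial.

We write $R(g)$ for the scalar curvature of $g$, $S^k(r)$ for the round sphere of radius $r$, and $\round_k$ for the metric of $S^k(1)$. The unit sphere bundle of a Euclidean vector bundle $E$ is denoted by $UE$.

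Let $(B,\check g)=G/H$ be a Riemannian homogeneous space. As in Otoba--Petean \cite[Sect.~3.2]{OP}, it is understood that $G\to G/H$ carries a $G$-invariant principal connection, and we fix one. Such a connection exists if $H$ is compact or if $G$ acts effectively \cite{KS}; see also Remark \ref{rem:reductive}. A representation $\phi:H\to\SO(k+1)$ then gives a Euclidean vector bundle $E=G\times_\phi\real^{k+1}$ with a metric connection. We take $k\ge1$, since for $k=0$ the bundle $UE$ is just a covering of $B$. The following result extends Otoba's construction on Hirzebruch surfaces \cite{Oto}.

\begin{theorem}[{\cite[Theorem 1.4]{OP}}]\label{Thm:OP}
Suppose $\phi$ splits into at most two summands, each trivial or irreducible. Then $UE$ carries one or two one-parameter families of constant scalar curvature metrics for which $UE\to(B,\check g)$ is a Riemannian submersion with totally geodesic fibers. The fibers themselves may have nonconstant scalar curvature.
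\end{theorem}

\noindent Two families are obtained when there are two summands and neither is flat. The proof in \cite{OP} presents $UE$ as a fiberwise join of two sphere bundles and uses doubly warped metrics on the fibers. This leads to a nonlinear ODE with smoothness conditions at two singular orbits, which is solved by Jacobi elliptic functions. The authors ask whether the hypothesis on $\phi$ can be removed \cite[Sects.~1 and 3.4]{OP}.

Our proof involves no join, boundary conditions, differential equation, or special functions. It is also the same for any number of summands, and every orthogonal representation is an orthogonal sum of irreducible ones. Thus it gives:

\begin{theorem}\label{Thm:rep}
Let $\phi=\phi_1\oplus\dots\oplus\phi_l$, with each $\phi_i$ trivial or irreducible, and let $q$ be the number of summands on whose bundles the connection is not flat. Then $UE$ carries $2^{\max\{q-1,0\}}$ distinct smooth families $g(r)$, $r>0$, of constant scalar curvature metrics for which $UE\to(B,\check g)$ is a Riemannian submersion with totally geodesic fibers.

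If $l=1$, the fibers are isometric to $S^k(r)$ and
\begin{equation}\label{eq:irrep}
R(g(r))=R(\check g)+k(k-1)/r^2-a^2r^2
\end{equation}
for a constant $a\ge0$. If $0<q<l$, the fibers have nonconstant scalar curvature.
\end{theorem}

\noindent The case $l\le2$ is Theorem \ref{Thm:OP}, with the same number of families, and the case $l=1$ is \cite[Theorem 1.2]{OP}. Homogeneity is used only to verify the hypothesis of the next statement, which for $l=2$ is \cite[Theorem 1.5]{OP}.

\begin{theorem}\label{Thm:sum}
Let $E_1,\dots,E_l$ be nonzero Euclidean vector bundles with metric connections over a Riemannian manifold $(B,\check g)$. Suppose exactly $q$ of the connections are not flat, and that $E=E_1\oplus\dots\oplus E_l$ has rank $k+1\ge2$. Let $g_i$ be the connection metric on $UE_i$ with unit round fibers. Assume that $\check g,g_1,\dots,g_l$ have constant scalar curvature, so that the O'Neill tensor of $g_i$ has constant norm $a_i$.

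Then $UE\to(B,\check g)$ carries $2^{\max\{q-1,0\}}$ distinct smooth families $g(r)$, $r>0$, of connection metrics with constant scalar curvature. The fibers of $g(r)$ have constant scalar curvature only if they are round and $a_1=\dots=a_l$.
\end{theorem}

The idea is to give the fibers the metric $\round_k/\langle Px,x\rangle$, with $P$ positive definite. In O'Neill's formula, the contributions of the fiber and of the connection are then both ratios of quadratic forms, with the common denominator $\langle Px,x\rangle$. It remains to make the total numerator a multiple of this denominator.

Several ingredients come from earlier work. The use of connection metrics and of Schur's lemma follows \cite{OP}, who attribute the isotropy argument to Boeckx--Vanhecke \cite{BV}. The formula for the O'Neill tensor of a sphere bundle is in Guijarro--Sadun--Walschap \cite{GSW}. The metrics $\round_k/\langle Px,x\rangle$ are known from integrable systems: Tabachnikov \cite{Tab} and Topalov--Matveev \cite{TM} showed that they are geodesically equivalent to ellipsoids, and Duval--Valent \cite{DV} studied their geodesic flow and its quantization. We claim no novelty for these metrics or their curvature, only for their use as fibers in this problem. Analytic methods for prescribing scalar curvature on bundles are developed in \cite{CS} and \cite{AC}. For Theorem \ref{Thm:OP}, where the base metric is fixed and the fibers must be totally geodesic, we know of no earlier proof besides that of \cite{OP}.

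Sect.~\ref{sect:ConnMet} defines the metrics and recalls O'Neill's formula. Sect.~\ref{sect:construction} proves Theorems \ref{Thm:sum} and \ref{Thm:rep}. Sect.~\ref{sect:number}, which is not needed for these proofs, carries the counting results of \cite{OP} over to all the metrics constructed here.

\section{Connection metrics}\label{sect:ConnMet}

Let $E\to(B,\check g)$ be a Euclidean vector bundle of rank $k+1$ with metric connection $\nabla$, and let $\pi:UE\to B$ be the projection. A tangent vector at $x\in UE$ is the sum of a horizontal vector $X$ and a vertical vector $v\in x^\perp\subset E_{\pi(x)}$. For a parallel, symmetric, positive definite endomorphism $P$ of $E$, define a smooth metric on $UE$ by
\begin{equation}\label{eq:metric}
g_P(X+v,X+v)=\check g(\pi_*X,\pi_*X)+\frac{|v|^2}{\langle Px,x\rangle}.
\end{equation}
Then $\pi$ is a Riemannian submersion. Parallel transport in $E$ is orthogonal and commutes with $P$, so it maps fibers of $\pi$ isometrically to fibers. Hence the fibers are totally geodesic (Vilms \cite{Vil}; see \cite[9.59]{Bes}). In other words, $g_P$ is the \emph{connection metric} with fiber $\round_k/\langle Px,x\rangle$. For $P=r^{-2}\id$ the fiber is $S^k(r)$.

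O'Neill's formula for a Riemannian submersion with totally geodesic fibers \cite[9.37]{Bes} reads
\begin{equation}\label{eq:ONeill}
R(g_P)=\pi^*R(\check g)+\hat R-|A|^2,\qquad
|A|^2=\frac14\sum_{\alpha,\beta}\bigl|\mathcal V[X_\alpha,X_\beta]\bigr|_{g_P}^2 .
\end{equation}
Here $\hat R$ is the scalar curvature of the fibers, $\mathcal V$ is the vertical projection, and the $X_\alpha$ are the horizontal lifts of a local orthonormal frame $e_\alpha$ of $B$. The vertical part of this bracket is given by the curvature of $\nabla$: at $x\in UE$ it equals $-R^\nabla(e_\alpha,e_\beta)x$. Since $R^\nabla(e_\alpha,e_\beta)$ is skew-symmetric, \eqref{eq:metric} yields
\begin{equation}\label{eq:A}
|A|^2(x)=\frac{\langle Cx,x\rangle}{\langle Px,x\rangle},\qquad
C:=-\frac14\sum_{\alpha,\beta}R^\nabla(e_\alpha,e_\beta)^2 .
\end{equation}
The endomorphism $C$ is symmetric, nonnegative, and independent of the frame. It vanishes exactly when $\nabla$ is flat.

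\section{Construction of metrics}\label{sect:construction}

\subsection{The scalar curvature of $g_P$}

Let $k\ge1$ and put $c=(k-1)(k+2)$.

\begin{lemma}\label{lem:scal}
At $x\in UE$,
\begin{equation}\label{eq:fiber}
\hat R=2(k-1)\tr P-c\,\frac{\langle P^2x,x\rangle}{\langle Px,x\rangle}.
\end{equation}
Consequently, if
\begin{equation}\label{eq:quadratic}
cP^2+C=\lambda P
\end{equation}
for some $\lambda\in\real$, then
\begin{equation}\label{eq:value}
R(g_P)=\pi^*R(\check g)+2(k-1)\tr P-\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Work on one fiber, with $Q=\langle Px,x\rangle$, and take $\grad$ and $\Delta=\tr\operatorname{Hess}$ with respect to $\round_k$. The formula for a conformal change \cite[1.159]{Bes} is
\[
R(e^{2f}\round_k)=(k-1)e^{-2f}\bigl(k-2\Delta f-(k-2)|\grad f|^2\bigr).
\]
For $f=-\frac12\log Q$ it becomes
\[
\hat R=(k-1)\Bigl(kQ+\Delta Q-\frac{k+2}{4}\,\frac{|\grad Q|^2}{Q}\Bigr).
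\]
Now $\grad Q=2(Px-Qx)$, and $Q-\frac{\tr P}{k+1}$ is a spherical harmonic of degree two. Therefore
\[
|\grad Q|^2=4\bigl(\langle P^2x,x\rangle-Q^2\bigr),\qquad
\Delta Q=2\tr P-2(k+1)Q .
\]
On substitution the multiples of $Q$ cancel, because $k-2(k+1)+(k+2)=0$, and \eqref{eq:fiber} remains. Together with \eqref{eq:ONeill} and \eqref{eq:A} this gives
\[
R(g_P)=\pi^*R(\check g)+2(k-1)\tr P-\frac{\langle(cP^2+C)x,x\rangle}{\langle Px,x\rangle},
\]
which proves the second assertion.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:sum}}

\begin{proof}
Apply \eqref{eq:ONeill} and \eqref{eq:A} to $E_i$ with $P=\id$. They show that the endomorphism $C_i$ of $E_i$ has $\langle C_ix,x\rangle$ equal to a constant $a_i^2$ on $UE_i$. Hence $C_i=a_i^2\id$. Give $E$ the direct sum connection, so that $C=\bigoplus_i a_i^2\id_{E_i}$, and number the summands so that $a_1$ is the largest of the $a_i$.

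For constants $p_i>0$, the endomorphism $P=\bigoplus_i p_i\id_{E_i}$ is parallel, and \eqref{eq:quadratic} reads
\begin{equation}\label{eq:roots}
cp_i^2-\lambda p_i+a_i^2=0,\qquad i=1,\dots,l.
\end{equation}
By Lemma \ref{lem:scal}, each positive solution gives a connection metric $g_P$ of constant scalar curvature. For $r>0$, we solve the first equation by setting
\[
p_1=r^{-2},\qquad \lambda=cr^{-2}+a_1^2r^2 .
\]

If $k=1$, then either $l=1$ or $E$ is a sum of two line bundles, which are flat. So $q\le1$, the $a_i$ are equal, and $P=r^{-2}\id$ gives the required family, with round fibers.

Let $k\ge2$, so that $c>0$. The discriminant of \eqref{eq:roots} is
\[
\lambda^2-4ca_i^2=(cr^{-2}-a_1^2r^2)^2+4c(a_1^2-a_i^2)\ \ge 0.
\]
It has a square root $\delta_i$ depending smoothly on $r$: take the positive root if $a_i<a_1$, and $cr^{-2}-a_1^2r^2$ if $a_i=a_1$. The remaining equations are solved by
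\begin{equation}\label{eq:solution}
p_i=\frac{\lambda\pm\delta_i}{2c},\qquad i=2,\dots,l.
\end{equation}
If $a_i>0$, then $|\delta_i|<\lambda$ and both signs give $p_i>0$. If $a_i=0$, then $\delta_i=\lambda$ and only the plus sign does. There are thus $2^{\max\{q-1,0\}}$ admissible choices of signs, and each defines a smooth family $g(r)=g_P$. The metric $g_P$ determines $P$, and hence $r$. Since the $\delta_i$ can vanish only where $a_1^2r^4=c$, two different families have at most one metric in common.

Finally, if $\hat R$ is constant, then $P^2$ is a multiple of $P$ by \eqref{eq:fiber}. So the $p_i$ are equal, the fibers are round, and \eqref{eq:roots} forces $a_1=\dots=a_l$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:rep}}

\begin{proof}
Let $E_i$ be the bundle associated with $\phi_i$. If $\phi_i$ is trivial, its connection is flat and $C_i=0$. Suppose $\phi_i$ is irreducible. The action of $G$ preserves $\check g$ and the connection, so it commutes with $C_i$. The eigenspaces of the symmetric endomorphism $C_i$ over $eH$ are therefore $H$-invariant, and $C_i=a_i^2\id$ on that fiber. By transitivity the same holds on every fiber.

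As $R(\check g)$ is constant, \eqref{eq:ONeill} and \eqref{eq:A} show that each $R(g_i)$ is constant, and Theorem \ref{Thm:sum} applies. If $0<q<l$, the $a_i$ are not all equal, so $\hat R$ is not constant. If $l=1$, then $P=r^{-2}\id$, and \eqref{eq:value} is \eqref{eq:irrep} with $a=a_1$ because $2(k-1)(k+1)-c=k(k-1)$.
\end{proof}

This completes the proofs. The next two remarks compare the results with \cite{OP}.

\begin{remark}\label{rem:elliptic}
For $l=2$ and $k\ge2$, our metrics are those of \cite{OP}. The elliptic functions appear when the fiber is parametrized by arc length. Renumber so that $p_1\le p_2$, and write $p_2=\gamma^2$, $p_1=\gamma^2(1-\kappa^2)$. Put $x=(\cos\psi\,y_1,\sin\psi\,y_2)$, where $y_i$ lies in the unit sphere $S^{k_i}$ of $E_i$. With $Q=\langle Px,x\rangle$ and $t=\int_0^\psi Q^{-1/2}d\psi$, we have
\[
\round_k/Q=f_1^2\,\round_{k_1}+dt^2+f_2^2\,\round_{k_2},\qquad
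f_1=\frac{\cos\psi}{\sqrt Q},\quad f_2=\frac{\sin\psi}{\sqrt Q}.
\]
Here $p_1f_1^2+p_2f_2^2=1$ and
\[
(df_2/dt)^2=p_1^2\cos^2\psi/Q^2=(1-\gamma^2f_2^2)(1-\kappa^2\gamma^2f_2^2).
\]
Thus $f_2=\sn_\kappa(\gamma t)/\gamma$ and $f_1=\cn_\kappa(\gamma t)/(\gamma\sqrt{1-\kappa^2})$. Eliminating $\lambda$ from \eqref{eq:roots} gives
\[
c\,\gamma^4\kappa^2(1-\kappa^2)=a_1^2-(1-\kappa^2)a_2^2 .
\]
These are the warping functions and the constraint found in \cite[Sect.~3.3]{OP}.
\end{remark}

\begin{remark}\label{rem:reductive}
The invariant connection, used both here and in \cite{OP}, has to be part of the hypotheses if one allows ineffective actions with noncompact isotropy. Let $B=\real^2\times(\real/\mathbb Z)^2$ with the metric $dx^2+dy^2+(dz-y\,dx)^2+dt^2$. Let $E$ be the complex line bundle defined by identifying $(x,y,z,t,w)$ with $(x,y,z+1,t,w)$ and with $(x,y,z,t+1,e^{2\pi iz}w)$. The maps
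\[
(x,y,z,t,w)\mapsto\bigl(x+s_1,\ y+s_2,\ z+s_2x+s_3,\ t+s_4,\ e^{2\pi i((s_2x+s_3)t+s_5x+s_6)}w\bigr),
\]
$s\in\real^6$, form a connected group $G$ of unitary automorphisms of $E$, acting transitively and isometrically on $B$. So $E=G\times_\phi\real^2$ with $\phi$ irreducible.

Suppose $UE$ had a metric as in Theorem \ref{Thm:OP}. Its horizontal distribution would be a principal circle connection. The curvature form would have constant norm by O'Neill's formula, and nonzero integral over the $(z,t)$-torus. Integrating it over $t$ would give a bounded closed $1$-form with nonzero period along the $z$-circle. A primitive of this form on the $(x,y,z)$-space $\real^3$ would be Lipschitz and grow linearly along the $z$-axis. This is impossible: lifting a square from the $(x,y)$-plane with $dz=y\,dx$ joins the origin to $(0,0,z)$ by a path of length $4\sqrt{|z|}$.
\end{remark}

\section{The number of constant scalar curvature metrics}\label{sect:number}

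The argument of this section is that of \cite[Sect.~4]{OP}, and we claim no simplification of it. Let $(M^n,g)$ be closed, with $n\ge3$ and constant scalar curvature $R$. The metric $u^{4/(n-2)}g$ has scalar curvature $R$ exactly when
\begin{equation}\label{eq:Yamabe}
-\frac{4(n-1)}{n-2}\Delta u+Ru=Ru^{\frac{n+2}{n-2}},\qquad u>0 .
\end{equation}
The following facts are due to Kobayashi \cite{Kob} and Schoen \cite{Sch} for $d=1$. For $d\ge2$, uniqueness is due to Bidaut-V\'eron--V\'eron \cite[Theorem 6.1]{BVV} and multiplicity to Jin--Li--Xu \cite[Theorem 1.3]{JLX}; see also \cite{Pet}.

\begin{theorem}\label{thm:PDE}
Consider \eqref{eq:Yamabe} on $S^d(\rho)$, where $1\le d<n$ and $R>0$. If $R\rho^2\le d(n-1)$, the only solution is $u=1$. If $R\rho^2>j(j+d-1)(n-1)$ for an integer $j\ge1$, there are at least $j+1$ solutions.
\end{theorem}

\begin{proposition}\label{prop:number}
Let $g$ be a metric from Theorem \ref{Thm:rep} over $B=S^m(1)$, with $m\ge1$ and $n=m+k\ge3$. Put $R=R(g)$.
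\begin{enumerate}
\item Let $u^{4/(n-2)}g$ have constant scalar curvature and the same volume as $g$. Then $u=1$ in each of the following cases:
\begin{enumerate}
\item $u$ is constant on the fibers and $R\le m(n-1)$;
\item $\grad u$ is vertical, the fibers are $S^k(r)$, and $Rr^2\le k(n-1)$.
\end{enumerate}
\item If $R>j(j+m-1)(n-1)$ for an integer $j\ge1$, then at least $j+1$ metrics conformal to $g$, with conformal factors constant on the fibers, have scalar curvature $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Geodesics with vertical initial velocity stay in a fiber. Those with horizontal initial velocity stay horizontal and project to geodesics. Summing second derivatives along such geodesics gives $\Delta(\pi^*v)=\pi^*\Delta v$, and also $(\Delta u)|_F=\Delta(u|_F)$ on each fiber $F$ when $\grad u$ is vertical (cf.\ \cite{BB}). For these two kinds of functions, \eqref{eq:Yamabe} is therefore the same equation on the base, respectively on the fibers. Assertion 2 now follows from Theorem \ref{thm:PDE}.

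For assertion 1 it suffices to show that $u$ is constant. If $R\le0$, this is the usual uniqueness in a nonpositive conformal class. If $R>0$, the scalar curvature of $u^{4/(n-2)}g$ is also positive. A constant multiple of $u$ then solves \eqref{eq:Yamabe}, and Theorem \ref{thm:PDE} applies.
\end{proof}

For irreducible $\phi$, substituting \eqref{eq:irrep} into Proposition \ref{prop:number} gives \cite[Theorem 1.3]{OP}. For arbitrary $\phi$ with $k\ge2$, choose all signs in \eqref{eq:solution} positive. As $r\to0$ we have $r^2\lambda\to c$ and $r^2p_i\to1$, so $r^2R(g(r))\to k(k-1)$ by \eqref{eq:value}. Over a round sphere, the number of metrics of scalar curvature $R(g(r))$ conformal to $g(r)$ therefore tends to infinity.

\end{document}
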